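\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\diam}{diam}

\title{Hypergraph non-jumps need ladders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A density \(\alpha\) is a \emph{jump} for \(r\)-graphs if there is \(\delta>0\) such that large \(r\)-graphs of density at least \(\alpha+\varepsilon\) contain large subgraphs of density at least \(\alpha+\delta\), however small \(\varepsilon\) may be. Erd\H{o}s conjectured that every density is a jump. This is false for \(r\geq 3\), but his conjecture that \(\frac29\) is a jump for \(3\)-graphs is still open.

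We show that for \(3\)-graphs, a single configuration is responsible for every non-jump. The \emph{ladder} \(L_M\) has edges \(a_ib_ib_j\) for \(1\leq i<j\leq M\). We prove that every density is a jump for \(L_M\)-free \(3\)-graphs. We also prove that if we forbid only the extension of \(L_M\), for any \(M\geq 6\), then the smallest non-jump is exactly \(\frac49\). In particular, Erd\H{o}s' conjecture on \(\frac29\) holds in all these classes. The proofs rest on a Motzkin--Straus theorem for \(3\)-graphs: in the absence of long ladders, the Lagrangian is attained on a bounded number of vertices.
\end{abstract}

\section{Introduction}

An \emph{\(r\)-graph} \(G\) consists of a finite vertex set \(V(G)\) and a family of \(r\)-element subsets of \(V(G)\), its edges. We identify \(G\) with its set of edges. If \(G\) has \(n\) vertices, we call \(n\) its \emph{order} and \(|G|/\binom nr\) its \emph{density}. A number \(\alpha\in[0,1)\) is a \emph{jump} for \(r\)-graphs if some \(\delta>0\) has the following property: for all \(\varepsilon>0\) and \(n\geq r\), every large enough \(r\)-graph of density at least \(\alpha+\varepsilon\) contains a subgraph of order \(n\) whose density is at least \(\alpha+\delta\). If this holds for those \(r\)-graphs that contain no copy of \(F\), we say that \(\alpha\) is a \emph{jump for \(F\)-free \(r\)-graphs}.

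By the Erd\H{o}s--Stone theorem \cite{ES}, every density is a jump for \(2\)-graphs. Erd\H{o}s \cite{Erdos} proved that the densities below \(\frac{r!}{r^r}\) are jumps for \(r\)-graphs, and conjectured that all the others are too. Frankl and R\"odl \cite{FR} refuted this for each \(r\geq 3\). Erd\H{o}s had also singled out the density \(\frac{r!}{r^r}\) itself. Gu has recently shown that this is a non-jump for \(r\geq5\) (see \cite{GS}), and Li, Liu, and Mubayi have shown that for large \(r\) there are no jumps from \(\frac{r!}{r^r}\) onwards (see \cite{LL}).

Much less is understood when \(r=3\). Baber and Talbot \cite{BT} found the intervals of jumps \([0.2299,0.2316)\) and \([0.2871,\frac8{27})\), while Liu and Pikhurko \cite{LP} found an interval of non-jumps ending at \(1\). Shaw \cite{Shaw} gave a general formulation of the Frankl--R\"odl method, and proved that the smallest non-jump it can produce is \(\frac6{121}(5\sqrt5-2)=0.4552\dots\). Liu and Mubayi \cite{LM} went below this with a new construction, showing that \(\frac49\) is a non-jump, and conjectured that all smaller densities are jumps. Whether \(\frac29\) is a jump remains unknown.

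Shaw's lower bound concerns one way of building examples. We look instead for a structure that every example must contain, however it is built. For \(M\geq2\), the \emph{ladder} \(L_M\) is the \(3\)-graph with vertices \(a_1,\dots,a_{M-1},b_1,\dots,b_M\) and edges
\[a_ib_ib_j\qquad(1\leq i<j\leq M).\]
Thus \(L_3\) is the generalised triangle \(\{123,124,345\}\). The \emph{extension} \(L_M^+\) is formed from \(L_M\) by adding, for each pair of vertices that lies in no edge, a new vertex and an edge joining it to that pair. We first show that forbidding a ladder restores Erd\H{o}s' original conjecture.

\begin{theorem}\label{thm:all}
Let \(M\geq 2\). Every \(\alpha\in[0,1)\) is a jump for \(L_M\)-free \(3\)-graphs.
\end{theorem}

Forbidding \(L_M^+\) is a weaker restriction. Here non-jumps do exist, and we find the smallest.

\begin{theorem}\label{thm:fourninths}
Let \(M\geq6\). Every \(\alpha\in[0,\frac49)\) is a jump for \(L_M^+\)-free \(3\)-graphs, but \(\frac49\) is not.
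\end{theorem}

So both Erd\H{o}s' conjecture on \(\frac29\) and the conjecture of Liu and Mubayi that \(\frac49\) is the smallest non-jump hold for \(L_M^+\)-free \(3\)-graphs. We stress that our \(\delta\) depends on \(M\), so we do not settle either conjecture for unrestricted \(3\)-graphs. What follows is that any counterexample must contain arbitrarily long extended ladders.

Both theorems come from a result about Lagrangians, for which the definitions are given in Section 2. Motzkin and Straus \cite{MS} proved that the Lagrangian of a \(2\)-graph is attained on a clique. Hence \(K_M\)-free graphs have only finitely many Lagrangians, and this is what lies behind the jumps for \(r=2\). We prove that for \(3\)-graphs, ladders can play the part of cliques.

\begin{theorem}\label{thm:support}
There is a computable function \(N\) such that the following holds for every \(M\geq2\). If a \(3\)-graph contains no homomorphic image of \(L_M\), then it has a maximal weighting in which fewer than \(N(M)\) vertices have positive weight.
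\end{theorem}

This also has a consequence for Tur\'an densities.

\begin{theorem}\label{thm:turan}
Let \(\mathcal F\) be a family of \(3\)-graphs, each with at least one edge, and suppose some member of \(\mathcal F\) is contained in a blow-up of \(L_M\). Then \(\pi(\mathcal F)=6\lambda(H)\) for some \(3\)-graph \(H\) with fewer than \(N(M)\) vertices. Hence \(\pi(\mathcal F)\) lies in a finite set of algebraic numbers depending only on \(M\), and can be computed exactly when \(\mathcal F\) is finite.
\end{theorem}

The closest earlier work is that of Li and Liu \cite{LL} on uniform Tur\'an densities, from which we take the notion of a ladder. They prove a compactness theorem, in every uniformity, which implies that the Lagrangians of \(r\)-graphs without \(M\)-ladders contain no infinite increasing sequence. A non-jump is the limit of a \emph{decreasing} sequence of Lagrangians, and their theorem does not exclude these. Theorem \ref{thm:support} shows that for \(r=3\) the set of such Lagrangians is finite. Like Li and Liu, we view the second derivatives at a maximal weighting as squared distances, following Schoenberg \cite{Sch}. Our main step is a perturbation which goes beyond second derivatives, and shows that weight cannot be spread over many nearby vertices unless they form a ladder.

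\medskip

The paper is arranged as follows. Section 2 collects what we need on Tur\'an densities, blow-ups, and Lagrangians. It also gives a criterion for jumps in \(F\)-free \(3\)-graphs, and a lemma which finds extended ladders.

Section 3 is devoted to Theorem \ref{thm:support}. We set up a notion of distance between vertices, use it to bound the total weight of the light vertices, and then build a ladder one vertex at a time.

In Section 4, we deduce the other three theorems, and end with some questions.

\section{Tur\'an densities, blow-ups, Lagrangians, and ladders}

From now on we deal only with \(3\)-graphs.

\subsection{Tur\'an densities and blow-ups}

For a family \(\mathcal F\), the \emph{Tur\'an density} \(\pi(\mathcal F)\) is the limit as \(n\to\infty\) of the greatest density of a \(3\)-graph of order \(n\) that contains no member of \(\mathcal F\).

A \emph{blow-up} of \(G\) is obtained by replacing each vertex with a non-empty class of vertices, and each edge with all triples that meet the three corresponding classes. A \emph{homomorphism} from \(F\) to \(G\) is a map \(V(F)\to V(G)\) taking edges to edges. One exists precisely when \(F\) is contained in some blow-up of \(G\). We use the following standard fact, for which see \cite{Keevash}.

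\begin{theorem}\label{thm:blowup}
The Tur\'an density of a finite family is unchanged if each member is replaced by one of its blow-ups.
\end{theorem}

\subsection{Lagrangians}

For a vector \(v\in\mathbb R^{V(G)}\), write
\[p(v)=\sum_{xyz\in G}v_xv_yv_z.\]
A \emph{weighting} of a set \(X\subseteq V(G)\) is a non-negative vector \(w\) which vanishes outside \(X\) and has sum \(1\). We write \(w(S)=\sum_{x\in S}w_x\), and call the set of vertices of positive weight the \emph{support} of \(w\). The \emph{Lagrangian} \(\lambda(G)\) is the maximum of \(p(w)\) over weightings of \(V(G)\), and a weighting that attains it is \emph{maximal}.

We recall three simple facts (see \cite{FR,Keevash}). A \(3\)-graph \(G\) of order \(n\) has at most \(\lambda(G)n^3\) edges. A subgraph of a blow-up of \(G\) has Lagrangian at most \(\lambda(G)\). Finally, \(G\) has arbitrarily large blow-ups with densities tending to \(6\lambda(G)\).

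The next lemma adapts one direction of Frankl and R\"odl's criterion for jumps \cite{FR}.

\begin{lemma}\label{lem:criterion}
Let \(F\) be a \(3\)-graph and let \(\alpha\in[0,1)\). Suppose that \(\mathcal H\) and \(\mathcal L\) are finite families such that
\begin{enumerate}[label=(\roman*)]
\item \(6\lambda(H)>\alpha\) for each \(H\in\mathcal H\);
\item each member of \(\mathcal L\) has a blow-up containing \(F\);
\item every \(3\)-graph \(G\) with \(6\lambda(G)>\alpha\) contains a member of \(\mathcal H\cup\mathcal L\).
\end{enumerate}
Then \(\alpha\) is a jump for \(F\)-free \(3\)-graphs.
\end{lemma}

\begin{proof}
Fix \(\delta>0\) with \(\alpha+\delta<6\lambda(H)\) for all \(H\in\mathcal H\), and let \(\varepsilon\) and \(n\) be given. Replace each member of \(\mathcal H\) by a blow-up of order at least \(n\) and density at least \(\alpha+\delta\). Replace each member of \(\mathcal L\) by a blow-up containing \(F\).

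By (iii) we have \(\pi(\mathcal H\cup\mathcal L)\leq\alpha\). So Theorem \ref{thm:blowup} shows that every large enough \(3\)-graph of density at least \(\alpha+\varepsilon\) contains one of these blow-ups. If it is \(F\)-free, then the blow-up comes from \(\mathcal H\). Averaging over the \(n\)-sets of vertices in that blow-up gives a subgraph of order \(n\) and density at least \(\alpha+\delta\).
\end{proof}

\subsection{Ladders}

For vertices \(x,y\) of \(G\), let
\[\Gamma(x,y)=\{z:xyz\in G\},\]
which is empty if \(x=y\). A pair of distinct vertices \(x,y\) is \emph{covered} if \(\Gamma(x,y)\) is non-empty.

An \emph{\(m\)-ladder} in \(G\) consists of distinct vertices \(b_1,\dots,b_m\), called its \emph{spine}, and vertices \(a_1,\dots,a_{m-1}\), called its \emph{cores}, such that \(a_ib_ib_j\in G\) whenever \(i<j\). The cores need not be distinct, and a core may equal an earlier vertex of the spine. So for \(m\geq 2\), an \(m\)-ladder is just a homomorphic image of \(L_m\). A \(1\)-ladder is a single vertex. Ladders are built by the following observation: if \(\Gamma(a,b)\) contains the spine of an \(m\)-ladder, then placing \(b\) at the front of the spine, with core \(a\), gives an \((m+1)\)-ladder.

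The \emph{star} \(S_M\) has vertices \(a,b_1,\dots,b_M\) and all edges \(ab_ib_j\) with \(i<j\). Giving weight \(\frac13\) to \(a\) and sharing the rest equally, we see that
\begin{equation}\label{eq:star}
6\lambda(S_M)\geq\frac49\left(1-\frac1M\right).
\end{equation}

\begin{lemma}\label{lem:extension}
Let \(M\geq 2\). Suppose that every pair of vertices of \(G\) is covered, and that \(G\) has a \(2M^3\)-ladder. Then \(G\) contains \(S_M\) or a homomorphic image of \(L_M^+\).
\end{lemma}

\begin{proof}
If one vertex occurs as the core \(a_i\) for \(M\) different indices \(i\), then it forms a copy of \(S_M\) with the corresponding vertices \(b_i\). Suppose this does not happen.

We choose indices \(1=i_1<i_2<\dots<i_M\) in turn. Given \(i_1,\dots,i_s\), let \(i_{s+1}\) be the least \(i>i_s\) for which \(a_i\) differs from all of \(a_{i_1},b_{i_1},\dots,a_{i_s},b_{i_s}\). Fewer than \(2M^2\) indices are ruled out at each step, so \(i_M\leq1+2M^2(M-1)<2M^3\) and the choice is possible. Note that \(a_i\neq b_j\) for \(j\geq i\), since these vertices lie in a common edge. Thus the vertices \(a_{i_1},\dots,a_{i_{M-1}},b_{i_1},\dots,b_{i_M}\) are distinct, and carry a copy of \(L_M\). As all pairs are covered, this copy extends to a homomorphism from \(L_M^+\).
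\end{proof}

Ladder-free \(3\)-graphs can have arbitrarily large sets of vertices in which all pairs are covered. For example, take a blow-up of any \(3\)-graph of order \(k\), and add any set of further triples that contains each pair at most \(\Delta\) times, such as a Steiner triple system on the whole vertex set. The result has no \((k(\Delta+1)+1)\)-ladder. Indeed, such a ladder would have \(\Delta+2\) spine vertices in one class, and the first of these would lie with its core in \(\Delta+1\) of the added triples. So the usual reduction to covered pairs is not enough to prove Theorem \ref{thm:support}.

\section{Maximal weightings without ladders}

We prove the following form of Theorem \ref{thm:support}.

\begin{theorem}\label{thm:main}
There is a computable function \(N\) with the following property. Let \(M\geq2\), and let \(w\) be a maximal weighting of a \(3\)-graph \(G\) whose support \(V\) is as small as possible. Then every pair of vertices of \(V\) is covered in \(G[V]\). Moreover, if \(|V|\geq N(M)\), then \(G[V]\) has an \(M\)-ladder.
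\end{theorem}

Throughout this section we fix \(M\), \(G\), and \(w\) as in the theorem, and delete the vertices of weight zero. Thus \(G\) has vertex set \(V\), and \(w\) is positive everywhere.

Let \(e_x\) be the weighting that puts all its weight on \(x\). For \(x,y\in V\) and \(v\in\mathbb R^V\), define
\[K(x,y)=w(\Gamma(x,y)),\qquad Q(v)=-\frac12\sum_{x,y\in V}K(x,y)v_xv_y.\]
In particular \(Q(e_x-e_y)=K(x,y)\). The \emph{diameter} of a set \(X\subseteq V\), written \(\diam X\), is the largest value of \(K(x,y)\) for \(x,y\in X\). Our first lemma records the standard consequences of maximality.

\begin{lemma}\label{lem:metric}
The following hold.
\begin{enumerate}[label=(\roman*)]
\item If \(v\) has sum zero and \(w+v\) is non-negative, then \(p(v)\leq Q(v)\).
\item The function \(\sqrt Q\) is a seminorm on the vectors of sum zero. In particular, for all \(x,y,z\) we have \(K(x,z)\leq2K(x,y)+2K(y,z)\).
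\item If \(\nu\) and \(\nu'\) are weightings of a set \(X\), then \(Q(\nu-\nu')\leq\diam X\).
\item If \(x\neq y\), then \(K(x,y)>0\).
\end{enumerate}
\end{lemma}

\begin{proof}
Since \(w\) is maximal and positive, the partial derivatives of \(p\) at \(w\) are all equal. So for any \(v\) of sum zero,
\begin{equation}\label{eq:taylor}
p(w+v)=p(w)-Q(v)+p(v),
\end{equation}
which gives (i). Applying (i) to small multiples of \(v\) shows that \(Q(v)\geq0\), and (ii) follows. For (iii), note that \(\nu-\nu'\) is a convex combination of vectors \(e_x-e_y\) with \(x,y\in X\).

Finally, suppose \(K(x,y)=0\) with \(x\neq y\), and put \(v=w_y(e_x-e_y)\). Then \(Q(v)=p(v)=0\). By \eqref{eq:taylor}, \(w+v\) is a maximal weighting with smaller support, a contradiction.
\end{proof}

Part (iv) is the first assertion of Theorem \ref{thm:main}. For \(X\subseteq V\), let
\[C(X)=\bigcup_{x,y\in X}\Gamma(x,y)\]
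be the set of vertices that cover a pair in \(X\). Each vertex of \(C(X)\) has weight at most \(\diam X\). The next lemma says that either \(C(X)\) is heavy, or we can take one step towards a ladder in \(X\) while keeping a good share of \(X\).

\begin{lemma}\label{lem:share}
Let \(\nu\) be a weighting of a set \(X\subseteq V\). Then there are \(a\in V\) and \(b\in X\) such that
\[\nu(\Gamma(a,b))\cdot w(C(X))\geq\tfrac14\diam X.\]
\end{lemma}

\begin{proof}
Take \(b,b'\in X\) with \(K(b,b')=\diam X\). By Lemma \ref{lem:metric}(ii), each \(y\) has \(K(b,y)+K(b',y)\geq\frac12\diam X\). So, swapping \(b\) and \(b'\) if necessary,
\[\tfrac14\diam X\leq\sum_{y\in X}\nu_yK(b,y)=\sum_{a\in C(X)}w_a\,\nu(\Gamma(a,b)).\]
Now choose \(a\) to maximise \(\nu(\Gamma(a,b))\).
\end{proof}

We come to the key step. For a positive integer \(k\), set
\[R(k)=8000k(480k)^M.\]

\begin{lemma}\label{lem:light}
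Suppose that \(G\) has no \(M\)-ladder. Let \(D>0\), and suppose that \(V\) can be partitioned into at most \(k\) parts, each of diameter at most \(D\). Then the vertices of weight at most \(D\) have total weight at most \(R(k)D\).
\end{lemma}

The idea is as follows. If the lemma fails, we can find a set \(U\) whose weight is much larger than its diameter, and whose pairs are covered only sparsely. We then pick an edge \(xyz\) with \(x,y\in U\), and move weight onto these three vertices from their surroundings. This costs little at second order, because the distances are small, and it gains more at third order.

\begin{proof}
Suppose the conclusion fails. Then some part contains a set \(U_0\) of vertices of weight at most \(D\) with \(w(U_0)>R(k)D/k\). Let \(\eta=\frac1{480k}\).

\paragraph{Step 1: a sparsely covered set.} Given \(U_i\), suppose there are \(a\in V\) and \(b\in U_i\) with \(w(U_i\cap\Gamma(a,b))\geq\eta\,w(U_i)\). Then we put \(U_{i+1}=U_i\cap\Gamma(a,b)\) and continue. If we could do this \(M-1\) times, the chosen pairs \(a,b\) and any vertex of \(U_{M-1}\) would form an \(M\)-ladder. So the process stops earlier, at a set \(U\) whose weight \(\mu=w(U)\) satisfies
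\[\mu>\eta^MR(k)D/k=8000D.\]
Let \(\nu\) be the weighting of \(U\) proportional to \(w\). As the process has stopped,
\begin{equation}\label{eq:sparse}
\nu(\Gamma(a,b))<\eta\qquad\text{for all }a\in V\text{ and }b\in U.
\end{equation}
Each vertex of \(U\) has weight at most \(D\), so \(|U|\geq2\). Hence \(\rho=\diam U\) satisfies \(0<\rho\leq D\).

By Lemma \ref{lem:share} and \eqref{eq:sparse}, we have \(w(C(U))\geq\rho/(4\eta)=120k\rho\). So one of the parts contains a set \(S\subseteq C(U)\) with \(w(S)\geq120\rho\). Let \(\zeta\) be the weighting of \(S\) proportional to \(w\). Pick any \(z\in S\), and pick \(x,y\in U\) with \(xyz\in G\).

\paragraph{Step 2: the perturbation.} Put \(\sigma=\mu/4\) and \(\tau=60\rho\), so that \(\sigma>2000D\) and \(\tau\leq0.03\sigma\). Define
\[f=e_x+e_y-2\nu,\qquad g=e_z-\zeta,\qquad v=\sigma f+\tau g.\]
Then \(v\) has sum zero. Each of the vectors \(2\sigma\nu\) and \(\tau\zeta\) is at most \(w/2\) in every coordinate, so \(w+v\) is non-negative, even if \(U\) and \(S\) overlap.

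Lemma \ref{lem:metric}(ii) and (iii) give \(Q(f)\leq4\rho\) and \(Q(g)\leq D\), and therefore
\begin{equation}\label{eq:cost}
Q(v)\leq8\sigma^2\rho+2\tau^2D=\sigma^2\tau\left(\frac8{60}+\frac{2\tau D}{\sigma^2}\right)<0.2\,\sigma^2\tau.
\end{equation}

\paragraph{Step 3: the gain.} Let \(T\) be the symmetric trilinear form for which \(T(e_a,e_b,e_c)\) is \(1\) if \(abc\in G\), and \(0\) otherwise. Then \(p(v)=\frac16T(v,v,v)\), so
\begin{equation}\label{eq:expand}
p(v)=\frac{\sigma^3}6T(f,f,f)+\frac{\sigma^2\tau}2T(f,f,g)+\frac{\sigma\tau^2}2T(f,g,g)+\frac{\tau^3}6T(g,g,g).
\end{equation}
The absolute values of the coefficients in the definitions of \(f\) and \(g\) sum to \(4\) and \(2\) respectively. Also, for any \(b,b'\in U\) we have \(w(\Gamma(b,b'))\leq\rho\), and hence
\begin{equation}\label{eq:small}
0\leq T(e_b,e_{b'},\nu)\leq\frac\rho\mu,\qquad0\leq T(e_b,e_{b'},\zeta)\leq\frac\rho{w(S)}\leq\frac1{120}.
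\end{equation}
By linearity, the same bounds hold with any two weightings of \(U\) in place of \(e_b\) and \(e_{b'}\). We now bound the terms of \eqref{eq:expand} in order.

When \(T(f,f,f)\) is expanded, the terms not involving \(\nu\) vanish, as an edge has three distinct vertices. So \eqref{eq:small} gives \(|T(f,f,f)|\leq64\rho/\mu\). Thus the first term of \eqref{eq:expand} is at least
\[-\tfrac83\sigma^2\rho\geq-0.045\,\sigma^2\tau.\]

For the second term, we use \(xyz\in G\) and \eqref{eq:sparse} to get
\[T(f,f,e_z)=2-4\nu(\Gamma(z,x))-4\nu(\Gamma(z,y))+4T(\nu,\nu,e_z)\geq2-8\eta\geq2-\frac1{60}.\]
By \eqref{eq:small}, we have \(|T(f,f,\zeta)|\leq\frac{16}{120}\). Hence \(T(f,f,g)\geq1.85\), and the second term is at least \(0.925\,\sigma^2\tau\).

Since \(T\) takes values in \([0,1]\) on weightings, we have \(|T(f,g,g)|\leq16\) and \(|T(g,g,g)|\leq8\). As \(\tau\leq0.03\sigma\), the last two terms of \eqref{eq:expand} sum to at least
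\[-8\sigma\tau^2-\tfrac43\tau^3\geq-0.242\,\sigma^2\tau.\]

Altogether \(p(v)>0.6\,\sigma^2\tau\). By \eqref{eq:cost}, this contradicts Lemma \ref{lem:metric}(i).
\end{proof}

Lemma \ref{lem:light} is only useful at scales where \(V\) splits into few parts. To keep track of these scales, we number the vertices greedily. Write \(n=|V|\), and let \(1\) be any vertex. Once \(1,\dots,j-1\) have been chosen, let \(j\) be a remaining vertex for which
\[\rho_j=\min_{i<j}K(i,j)\]
is as large as possible. From here on we identify \(V\) with \(\{1,\dots,n\}\), and we write
\[\gamma(j)=\frac1{16R(j)}.\]

\begin{lemma}\label{lem:step}
Suppose that \(G\) has no \(M\)-ladder, and that \(X\subseteq V\) has at least two elements which are at most \(j\). Then for every weighting \(\nu\) of \(X\), there are \(a\in V\) and \(b\in X\) with \(\nu(\Gamma(a,b))\geq\gamma(j)\).
\end{lemma}

\begin{proof}
Let \(\ell\leq j\) be the second smallest element of \(X\). Then \(\diam X\geq\rho_\ell>0\). By the choice of the vertex \(\ell\), every \(y\in V\) has \(K(i,y)\leq\rho_\ell\) for some \(i<\ell\). Assigning each \(y\) to one such \(i\) partitions \(V\) into at most \(j\) parts. By Lemma \ref{lem:metric}(ii), each has diameter at most \(4\rho_\ell\).

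We may therefore apply Lemma \ref{lem:light} with \(k=j\) and \(D=4\diam X\). All vertices of \(C(X)\) have weight at most \(D\), so \(w(C(X))\leq4R(j)\diam X\). The result now follows from Lemma \ref{lem:share}.
\end{proof}

We would like to apply Lemma \ref{lem:step} repeatedly. The difficulty is that each step may discard all the small elements of \(X\), and then the share we keep at the next step is much worse. To get round this, we average weightings supported on rapidly growing blocks. This is the device of repeated averages from Banach space theory \cite{AMT}.

\begin{lemma}\label{lem:averages}
Let \(m\) and \(s\) be positive integers, and let \(\theta\in(0,1]\) be rational. Then there is a finitely supported weighting \(\nu\) of \(\{s+1,s+2,\dots\}\), computable from \(M,m,s,\theta\) alone, with the following property. If \(G\) has no \(M\)-ladder, and \(V\) contains the support of \(\nu\), then every \(X\subseteq V\) with \(\nu(X)\geq\theta\) contains the spine of an \(m\)-ladder.
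\end{lemma}

\begin{proof}
We use induction on \(m\). For \(m=1\) we may take \(\nu=e_{s+1}\), since \(X\) need only be non-empty.

Suppose the lemma holds for \(m\), and let \(t=\lceil6/\theta\rceil\) and \(s_0=s\). For \(i=1,\dots,t\) in turn, let \(\nu_i\) be the weighting given by the lemma for the parameters
\[m,\qquad s_{i-1},\qquad\tfrac12\theta\,\gamma(s_{i-1}),\]
and let \(s_i\) be the largest element of its support. We claim that \(\nu=\frac1t(\nu_1+\dots+\nu_t)\) works for \(m+1\).

Suppose \(\nu(X)\geq\theta\). Then at least \(\frac12\theta t\geq3\) indices \(i\) satisfy \(\nu_i(X)\geq\frac12\theta\). Let \(i\) be the third of these. The supports of the \(\nu_i\) are disjoint and increasing, so the first two provide two elements of \(X\) which are at most \(s_{i-1}\). Apply Lemma \ref{lem:step} with \(j=s_{i-1}\), using the weighting of \(X\) proportional to \(\nu_i\). We obtain \(a\in V\) and \(b\in X\) such that
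\[\nu_i(X\cap\Gamma(a,b))\geq\tfrac12\theta\,\gamma(s_{i-1}).\]
By the choice of \(\nu_i\), the set \(X\cap\Gamma(a,b)\) contains the spine of an \(m\)-ladder. Placing \(b\) at the front, with core \(a\), gives an \((m+1)\)-ladder with spine in \(X\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
All pairs are covered, by Lemma \ref{lem:metric}(iv). Let \(\nu\) be given by Lemma \ref{lem:averages} with \(m=M\) and \(s=\theta=1\), and let \(N(M)\) be the largest element of its support. Suppose that \(|V|\geq N(M)\), but that there is no \(M\)-ladder. Then \(\nu(V)=1\), so taking \(X=V\) in Lemma \ref{lem:averages} produces an \(M\)-ladder, a contradiction.
\end{proof}

\section{Jumps and the minimal non-jump}

We now deduce the theorems stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:all}]
Let \(\mathcal H\) be the family of \(3\)-graphs \(H\) with fewer than \(N(M)\) vertices and \(6\lambda(H)>\alpha\). Let \(\mathcal L\) be the family of homomorphic images of \(L_M\). Up to isomorphism both are finite, and they satisfy conditions (i) and (ii) of Lemma \ref{lem:criterion} for \(F=L_M\).

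Suppose \(6\lambda(G)>\alpha\), and let \(V\) be as in Theorem \ref{thm:main}. Then \(\lambda(G[V])=\lambda(G)\). So either \(G[V]\in\mathcal H\), or \(|V|\geq N(M)\) and \(G\) contains a member of \(\mathcal L\). This is condition (iii).
\end{proof}

For the second half of Theorem \ref{thm:fourninths}, we use the construction of Liu and Mubayi. The \emph{cone} over a \(3\)-graph \(A\) is formed by adding a new vertex, the \emph{apex}, together with all triples consisting of the apex and two vertices of \(A\).

\begin{theorem}[Liu and Mubayi \cite{LM}]\label{thm:LM}
For each \(m\) there is a \(3\)-graph \(A\), with every pair of vertices in at most two edges, whose cone \(G\) has the following property: \(6\lambda(G)>\frac49\), but \(6\lambda(H)\leq\frac49\) for every subgraph \(H\) of \(G\) with at most \(m\) vertices.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:fourninths}]
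First let \(\alpha<\frac49\). Choose \(M'\geq M\) with \(\frac49\left(1-\frac1{M'}\right)>\alpha\), and note that \(L_{M'}^+\) contains \(L_M^+\). Let \(\mathcal H\) consist of the star \(S_{M'}\) and all \(3\)-graphs \(H\) with fewer than \(N(2M'^3)\) vertices and \(6\lambda(H)>\alpha\). Let \(\mathcal L\) consist of the homomorphic images of \(L_{M'}^+\). Using \eqref{eq:star}, we see that conditions (i) and (ii) of Lemma \ref{lem:criterion} hold for \(F=L_M^+\).

Suppose \(6\lambda(G)>\alpha\), and take \(V\) as in Theorem \ref{thm:main}. If \(G[V]\notin\mathcal H\), then \(|V|\geq N(2M'^3)\). In that case \(G[V]\) has a \(2M'^3\)-ladder, and all its pairs are covered. By Lemma \ref{lem:extension}, it contains \(S_{M'}\) or a member of \(\mathcal L\). Thus condition (iii) holds, and \(\alpha\) is a jump for \(L_M^+\)-free \(3\)-graphs.

We turn to \(\frac49\). Let \(G\) be the cone over any \(A\) given by Theorem \ref{thm:LM}. We claim that no blow-up of \(G\) contains \(L_M^+\). Otherwise there is a homomorphism from \(L_M^+\) to \(G\). Every pair of vertices of \(L_M\) is covered in \(L_M^+\), so this map is injective on \(V(L_M)\). In particular, it sends at most one vertex of \(L_M\) to the apex. Hence for some \(i\in\{1,2\}\), both \(a_i\) and \(b_i\) are sent into \(A\), as are at least \(M-3\geq3\) of the vertices \(b_j\) with \(j>i\). This gives a pair lying in three edges of \(A\), which is impossible.

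Now let \(\delta>0\). Choose \(n\) so large that
\[\frac49\cdot\frac{n^2}{(n-1)(n-2)}<\frac49+\delta,\]
and take \(G\) from Theorem \ref{thm:LM} with \(m=n\). For some \(\varepsilon>0\), there are arbitrarily large blow-ups of \(G\) with density at least \(\frac49+\varepsilon\), and these are \(L_M^+\)-free. Any subgraph of order \(n\) in such a blow-up lies in a blow-up of a subgraph of \(G\) with at most \(n\) vertices. So its Lagrangian is at most \(\frac2{27}\), it has at most \(\frac2{27}n^3\) edges, and its density is less than \(\frac49+\delta\). As \(\delta\) was arbitrary, \(\frac49\) is not a jump for \(L_M^+\)-free \(3\)-graphs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:turan}]
Call a \(3\)-graph \emph{admissible} if none of its blow-ups contains a member of \(\mathcal F\). A single vertex is admissible. Let \(\beta\) be the largest value of \(6\lambda(H)\) over admissible \(H\) with fewer than \(N(M)\) vertices. Taking blow-ups shows that \(\pi(\mathcal F)\geq\beta\).

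Let \(\mathcal K\) consist of the inadmissible \(3\)-graphs with fewer than \(N(M)\) vertices, together with the homomorphic images of \(L_M\). This family is finite, and by hypothesis all its members are inadmissible. So Theorem \ref{thm:blowup} gives \(\pi(\mathcal F)\leq\pi(\mathcal K)\). If \(G\) contains no member of \(\mathcal K\), then by Theorem \ref{thm:support} its Lagrangian is attained on a subgraph with fewer than \(N(M)\) vertices. This subgraph is admissible, so \(6\lambda(G)\leq\beta\). Hence \(\pi(\mathcal K)\leq\beta\), and \(\pi(\mathcal F)=\beta\).

When \(\mathcal F\) is finite, admissibility can be tested by searching for homomorphisms. By Tarski's quantifier elimination, the Lagrangian of a given \(3\)-graph is algebraic and can be computed exactly. This proves the last sentence of the theorem.
\end{proof}

The blow-ups of any \(3\)-graph of order at most \(M\) are \(L_M\)-free, because an \(M\)-ladder has at least \(M+1\) vertices. So every finite construction is covered by Theorem \ref{thm:all} for some \(M\). It follows that \(\frac29\) is a jump for all \(3\)-graphs if and only if the constant \(\delta\) in that theorem, at \(\alpha=\frac29\), can be taken independent of \(M\). Our argument cannot show this, since \(N(M)\) must grow with \(M\). It does tell us where a counterexample would have to be sought. For example, no non-jump at any density can be obtained by adding triple systems of bounded codegree to blow-ups of \(3\)-graphs of bounded order.

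The bound on \(N(M)\) that comes from Lemma \ref{lem:averages} grows extremely fast, and it would be interesting to know its true order. Also, the perturbation in Lemma \ref{lem:light} relies on each core being a single vertex. For \(r\)-graphs, Li and Liu \cite{LL} define an \(M\)-ladder by taking the cores to be sets of \(r-2\) vertices, and we do not know what happens in that case.

\begin{question}
For \(r\geq4\), is there a bound depending only on \(r\) and \(M\) on the number of vertices needed to attain the Lagrangian of an \(r\)-graph with no \(M\)-ladder?
\end{question}

\end{document}
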